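\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[mathscr]{eucal}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathscr C}
\newcommand{\Cl}{\mathscr C^{L}}
\newcommand{\QC}{\mathscr Q}
\newcommand{\MC}{\mathscr M}
\newcommand{\BS}{\mathbf S}
\newcommand{\BP}{\mathbf P}
\newcommand{\As}{\mathcal A}
\newcommand{\Bs}{\mathcal B}
\newcommand{\Ds}{\mathcal D}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\ltr}{\mathsf{ltr}}
\newcommand{\embeds}{\rightarrowtail}
\newcommand{\quotient}{\twoheadrightarrow}
\newcommand{\Lin}{\exists{\curlywedge}ML_k}

\title{Linear Arboreal Categories as Families of Paths}
\author{Claude}
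\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abramsky, Montacute and Shah proved that every linearisable arboreal category
contains a linear arboreal category whose inclusion has a right adjoint.
In this paper, we give a simpler proof by identifying this subcategory: it is
the category of families of non-initial paths, with quotients as the maps
between their members.
The adjunction is then a one-line calculation, and the axioms of a linear
arboreal category become statements about index sets.
We conclude with a short proof of the accompanying Van Benthem-Rosen theorem for
labelled traces, whose printed statement needs a correction.
This proof keeps the depth bound $2^r$, covers the finite and unrestricted cases
together, and uses no games, comonads or workspace lemma.
\end{abstract}

\section{Introduction}

In this paper, we revisit the passage from branching to linear behaviour in the
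categorical semantics of model comparison games.
The coalgebras of game comonads~\cite{ADW,AS} are forest-shaped structures,
which Abramsky and Reggio~\cite{AR} described axiomatically as the objects of an
\emph{arboreal category}.
Montacute and Shah~\cite{MS} found a comonad whose coalgebras are disjoint
unions of chains.
The main theorem of Abramsky, Montacute and Shah~\cite{AMS} explains this
example in general.
It associates to each linearisable arboreal category $\CC$ a linear arboreal
subcategory $\Cl$, and shows that summing the paths of an object defines a right
adjoint $T$ to the inclusion.

The only earlier proof known to us is the one in the arXiv source
of~\cite{AMS}.
It constructs the transpose of a morphism, and then gives three separate
arguments: that the transpose satisfies the counit equation, that it preserves
maximal paths, and that it is unique.
We instead compute the hom-sets of $\Cl$.
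A single lemma about coproducts gives
\[
\Cl\Big(\coprod_i P_i,\coprod_j Q_j\Big)\;\cong\;
\prod_i\sum_j\{\text{quotients }P_i\quotient Q_j\}.
\]
Given this formula, the adjunction says only that a morphism out of a path is,
in exactly one way, a quotient followed by a path embedding.
None of the three verifications is needed.
The same formula yields the axioms for $\Cl$.
We check all of them, including the arboreal axioms, which are left implicit
in~\cite{AMS}.
The categorical ideas involved are classical: coproducts of connected objects
behave as families~\cite[Chapter~6]{BJ}, and the image factorisations form a
universal family of morphisms in the sense of Diers~\cite{Diers}.
What we add is the observation that $\Cl$ has this form.

We also simplify the principal logical application in~\cite{AMS}, an analogue
for labelled traces of the theorem of Van Benthem~\cite{vB} and
Rosen~\cite{Rosen}.
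The proof there follows Otto's method~\cite{Otto}; see~\cite{Otto26} for a
recent account.
Each of two models is partially unravelled and compared with its truncation, and
each comparison is an Ehrenfeucht-Fra\"iss\'e game played with many spare copies
of both structures.
That game is the Workspace Lemma of Abramsky and Marsden~\cite{AM}.
We retain the idea of partial unravelling, but give both models the
\emph{same} initial tree, namely the tree of their common traces.
The two copies of this tree can then be exchanged directly, with no truncation
and no spare copies.
Exchanging isomorphic neighbourhoods of shrinking radius is a familiar idea from
the study of locality~\cite{HLN,Libkin}, and the instance we need has a proof of
a few lines.

\medskip\noindent\textbf{Outline.}
Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:arboreal} recalls
the axioms.
Section~\ref{sec:linear} proves the main theorem.
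Section~\ref{sec:char}, which depends only on Section~\ref{sec:kripke}, proves
the characterisation theorem.
Section~\ref{sec:future} raises two questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Category theory}

Categories are locally small and well-powered, so that coproducts indexed by
subobjects are small.
We write $\sum$ for disjoint unions of sets.

A \emph{proper factorisation system} $(\QC,\MC)$ consists of a class $\QC$ of
epimorphisms, the \emph{quotients} ($\quotient$), and a class $\MC$ of
monomorphisms, the \emph{embeddings} ($\embeds$), such that:
\begin{itemize}[nosep]
\item both classes are closed under composition with isomorphisms;
\item every morphism has the form $me$ with $e\in\QC$ and $m\in\MC$;
\item if $be=ma$ with $e\in\QC$ and $m\in\MC$, then there is a \emph{diagonal}
$d$ with $de=a$ and $md=b$.
\end{itemize}
This is equivalent to the notion of proper weak factorisation system
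in~\cite{AMS}.
The system is \emph{stable} if pullbacks of quotients along embeddings exist and
are quotients.
We use the usual elementary consequences of the
definition~\cite[Chapter~14]{AHS}.
Factorisations are unique up to isomorphism, both classes are closed under
composition, and their intersection is the class of isomorphisms.
Equalisers and pullbacks of embeddings are embeddings, and $gf\in\MC$ implies
$f\in\MC$.

Let $\QC(X,Y)$ be the set of quotients $X\quotient Y$.
The embeddings into $X$ are preordered by putting $m$ below $n$ when $m$ factors
through $n$, and $\BS X$ is the resulting poset of classes $[m]$.
A morphism $f\colon X\to Y$ induces a monotone map
$\exists_f\colon\BS X\to\BS Y$, which sends $[m]$ to the class of the embedding
part of $fm$.

\subsection{Kripke models and traces}\label{sec:kripke}

Fix finite sets of actions and of propositional variables.
A Kripke model $\As$ has a set of states $A$, a relation $\xrightarrow{\alpha}$
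on $A$ for each action $\alpha$, and a set of variables $V(a)$ labelling each
state $a$.
A run $a_0\xrightarrow{\alpha_1}\cdots\xrightarrow{\alpha_n}a_n$ has the
\emph{labelled trace} $V(a_0)\alpha_1\cdots\alpha_nV(a_n)$, of \emph{length}
$n$.
We write $(\As,a)\sim^{\ltr}(\Bs,b)$ if the runs from $a$ and from $b$ have the
same set of labelled traces, and $(\As,a)\sim^{\ltr}_k(\Bs,b)$ if this holds for
runs of length at most $k$.

\section{Arboreal categories}\label{sec:arboreal}

The definitions in this section come from~\cite{AR,AMS}.
Let $\CC$ carry a stable proper factorisation system.
An object $P$ is a \emph{path} if $\BS P$ is a finite chain.
A \emph{path embedding} is an embedding whose domain is a path, and the classes
of path embeddings into $X$ form a subposet $\BP X$ of $\BS X$.

\begin{definition}[arboreal category]
We call $\CC$ \emph{arboreal} if the following hold.
\begin{enumerate}[label=(A\arabic*),nosep]
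\item\label{A1} Every small family of paths has a coproduct.
\item\label{A2} If a composite $P\to Q\to R$ of morphisms between paths is a
quotient, then so is $P\to Q$.
\item\label{A3} Every morphism from a path to a non-empty coproduct of paths
factors through an injection.
\item\label{A4} Every object is the colimit of the diagram of path embeddings
into it.
\end{enumerate}
It is \emph{linearisable} if, in addition, every morphism from a non-initial
path to a coproduct of paths $\coprod_iP_i$ factors through the $i$-th injection
for exactly one $i$.
\end{definition}

\begin{lemma}\label{lem:basic}
In a linearisable arboreal category, a non-initial path $P$ has no morphism to
the initial object $0$, and every quotient of $P$ is a non-initial path.
\end{lemma}

\begin{proof}
Every embedding into $0$ has a section, so $0$ is a path.
A composite $P\to0\to0+0$ would factor through both injections, which proves the
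first claim.
If $e\colon P\quotient R$, then by stability each element of $\BS R$ is the
image under $\exists_e$ of its pullback along $e$.
Hence $\BS R$ is a monotone image of a finite chain, and $R$ is a path.
It is non-initial by the first claim.
\end{proof}

\section{Linear arboreal categories}\label{sec:linear}

We recall two further definitions from~\cite[Section~4]{AMS}.

\begin{definition}[linear arboreal category]
An arboreal category is \emph{linear} if:
\begin{enumerate}[label=(L\arabic*),nosep]
\item\label{L1} each object is a coproduct of paths;
\item\label{L2} each embedding between non-initial paths is invertible.
\end{enumerate}
\end{definition}

\begin{definition}[linear subcategory]
A path embedding $m$ into $X$ is \emph{maximal} if $\dom m$ is non-initial and
$[m]$ is maximal in $\BP X$.
Let $\BP^\top X$ be the set of their classes.
The objects of $\Cl$ are those $X\in\CC$ with
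$X\cong\coprod_{[m]\in\BP^\top X}\dom m$.
Its morphisms are the \emph{leaf morphisms}, i.e.\ those $f\colon X\to Y$ for
which $\exists_f$ maps $\BP^\top X$ into $\BP^\top Y$.
\end{definition}

\begin{theorem}[Abramsky, Montacute and Shah]\label{thm:main}
Let $\CC$ be a linearisable arboreal category.
\begin{enumerate}[label=\textup{(\arabic*)},nosep]
\item The inclusion $I\colon\Cl\to\CC$ has a right adjoint $T$, where
$TY=\coprod_{[m]\in\BP Y}\dom m$ and the counit $\varepsilon_Y\colon TY\to Y$
restricts to $m$ on the summand $\dom m$.
\item With the quotients and embeddings it inherits from $\CC$, the category
$\Cl$ is linear arboreal.
\end{enumerate}
\end{theorem}

\subsection{Linear adjunction}

Both parts rest on the following lemma.

\begin{lemma}\label{lem:sum}
Let $X=\coprod_{i\in J}P_i$ be a coproduct of non-initial paths.
Its injections $\iota_i$ are embeddings, and $i\mapsto[\iota_i]$ is a bijection
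$J\to\BP^\top X$.
\end{lemma}

\begin{proof}
Factor $\iota_i=me$ with $e\colon P_i\quotient R$.
By Lemma~\ref{lem:basic}, $R$ is a non-initial path, so $m=\iota_jh$ for some
$j$ and $h$.
Then $\iota_i=\iota_jhe$, and linearisability forces $j=i$.
Thus $meh=m$, and so $eh=\id$.
This makes $h$ an embedding and, by~\ref{A2}, a quotient.
Hence $h$ is invertible and $\iota_i=mh^{-1}$ is an embedding.

By linearisability, the $[\iota_i]$ are pairwise incomparable, and every path
embedding with non-initial domain lies below one of them.
Anything above one of them has non-initial domain by Lemma~\ref{lem:basic}.
They are therefore exactly the elements of $\BP^\top X$.
\end{proof}

It follows that the objects of $\Cl$ are precisely the coproducts of non-initial
paths.
Take two of them, $X=\coprod_{i\in J}P_i$ and $Y=\coprod_{j\in K}Q_j$, with
injections $\iota_i$ and $\kappa_j$.
By Lemma~\ref{lem:sum}, to say that $f\colon X\to Y$ is a leaf morphism is to
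say that, for each $i$,
\[
f\iota_i=\kappa_{u(i)}\,e_i
\qquad\text{for some $u(i)\in K$ and some quotient }
e_i\colon P_i\quotient Q_{u(i)}.
\]
Here $u(i)$ is unique by linearisability, and $e_i$ is unique because
$\kappa_{u(i)}$ is monic.
We call $u$ the \emph{index map} of $f$ and the $e_i$ its \emph{components}.
Since $X$ is a coproduct, we obtain
\begin{equation}\label{eq:fam}
\Cl(X,Y)\;\cong\;\prod_{i\in J}\,\sum_{j\in K}\QC(P_i,Q_j).
\end{equation}
Morphisms compose by composing their index maps and their components.
In other words, $\Cl$ is the free coproduct completion of the category of
non-initial paths and quotients.

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Given $Y\in\CC$, let $m$ range over representatives of the classes in $\BP Y$
with non-initial domain.
An initial summand does not affect a coproduct, so $TY=\coprod_m\dom m$ lies in
$\Cl$.
For $X=\coprod_iP_i$ in $\Cl$, we have
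\[
\Cl(X,TY)\;\cong\;\prod_i\sum_m\QC(P_i,\dom m)
\;\cong\;\prod_i\CC(P_i,Y)\;\cong\;\CC(X,Y).
\]
The first bijection is~\eqref{eq:fam}.
The second is $(m,e)\mapsto me$: each morphism $P_i\to Y$ has an essentially
unique factorisation, whose middle object is a non-initial path by
Lemma~\ref{lem:basic}.
The third is the universal property of $X$.
The composite is $g\mapsto\varepsilon_Yg$, so $\varepsilon_Y$ is a universal
arrow from $I$ to $Y$.
\end{proof}

Axiom~\ref{A4} was not used, so the adjunction exists for every linearisable
category satisfying \ref{A1}--\ref{A3}.

\begin{example}
For a forest-ordered structure $Y$, the object $TY$ is the disjoint union of the
chains ${\downarrow}y$ for $y\in Y$.
If $Y$ is the forest of $k$-pebble plays on a structure, then a point of $TY$ is
a play with one marked position.
These are the points of the pebble-relation comonad of~\cite{MS}.
\end{example}

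\subsection{Linear arboreal axioms}

Call a morphism of $\Cl$ a \emph{surjection} if its index map is onto, and an
\emph{inclusion} if its index map is injective and its components are
invertible.
Up to isomorphism, the inclusions into $X=\coprod_{i\in J}P_i$ are the canonical
maps from $X_S=\coprod_{i\in S}P_i$, for $S\subseteq J$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
We first match these two classes with the inherited ones.
Let $f$ be a surjection, factored in $\CC$ as $f=me$.
The diagonals of the squares $\kappa_{u(i)}e_i=m(e\iota_i)$ show that every
$\kappa_j$ factors through $m$.
So $m$ has a section, and $f$ is a quotient.

Next, consider the two maps $X\rightrightarrows X+X$ which agree on the summands
in $S$ and send each remaining summand to different copies of $X$.
Their equaliser in $\CC$ is $X_S\to X$.
Indeed, for a non-initial path $P$, the functor $\CC(P,-)$ turns these
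coproducts into disjoint unions, by linearisability and Lemma~\ref{lem:sum}.
So the universal property holds for morphisms out of paths, and hence,
by~\ref{A4}, for morphisms out of any object.
Thus inclusions are embeddings.

Every $f\colon X\to Y$ in $\Cl$ is a surjection onto $Y_{u(J)}$ followed by an
inclusion, and we have just seen that this is its factorisation in $\CC$.
By uniqueness of factorisations, the inherited quotients are exactly the
surjections and the inherited embeddings are exactly the inclusions.

The axioms can now be read off from~\eqref{eq:fam}.
A morphism factors through $Y_S\to Y$ in $\Cl$ just when its index map lands in
$S$.
This provides diagonals.
It also shows that the pullback of $f$ along $Y_S\to Y$ is the restriction
$X_{u^{-1}(S)}\to Y_S$, which is a surjection whenever $f$ is.
So $\Cl$ has a stable proper factorisation system, in which $\BS X$ is the power
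set of $J$.
The paths of $\Cl$ are therefore the families with at most one member.

Coproducts in $\Cl$ are disjoint unions of families, which gives \ref{A1},
\ref{A3} and \ref{L1}.
Up to isomorphism, the diagram of path embeddings into $X$ consists of $0$ and
the summands $P_i$, with no arrows between distinct summands.
This gives~\ref{A4}.
A morphism between paths fails to be a surjection exactly when it goes from the
empty family to a singleton.
If $P\to Q$ is of this kind, then so is $P\to Q\to R$, which gives~\ref{A2}.
Finally, an inclusion between singletons is invertible, which is~\ref{L2}.
\end{proof}

\section{Characterisation theorem}\label{sec:char}

The logic $\Lin$ of~\cite{AMS} consists of the formulas $\chi$ of modal depth at
most $k$ generated by
\[
\chi::=\chi\wedge\chi\mid\lozenge_\alpha\psi,\qquad
\psi::=\top\mid\bot\mid\psi\vee\psi\mid p\wedge\psi\mid\neg p\wedge\psi
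\mid\lozenge_\alpha\psi .
\]
It is stated in~\cite[Section~8]{AMS} that a $\sim^{\ltr}$-invariant first-order
formula of quantifier rank $r$ is equivalent to a formula of $\Lin$ with
$k=2^r$.
Taken literally, this is false.
The property `$x$ has no $\alpha$-successor' is first-order and invariant, but
adding a transition can destroy it, whereas adding transitions preserves every
formula of $\Lin$.
The argument in~\cite{AMS} is a proof of invariance under $\sim^{\ltr}_k$, and
the syntactic conclusion has to allow Boolean combinations.
We prove the theorem in this corrected form.

\begin{theorem}[Van Benthem-Rosen theorem for labelled traces]\label{thm:char}
Let $\varphi(x)$ be a first-order formula of quantifier rank $r$, and let
$k=2^r$.
The following are equivalent, both over all pointed Kripke models and over the
finite ones.
\begin{enumerate}[label=\textup{(\arabic*)},nosep]
\item $\varphi$ is invariant under $\sim^{\ltr}$.
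\item $\varphi$ is invariant under $\sim^{\ltr}_k$.
\item $\varphi$ is equivalent to a Boolean combination of propositional
variables and formulas of $\Lin$.
\end{enumerate}
\end{theorem}

The substance lies in $(1)\Rightarrow(2)$.
Suppose that $(\As,a)\sim^{\ltr}_k(\Bs,b)$, and let $W$ be their common set of
labelled traces of length at most $k$.
We regard $W$ as a finite tree model: each word is labelled by its last entry,
and $w\xrightarrow{\alpha}w\alpha U$ whenever $w\alpha U\in W$.

Form $\As^*$ from the disjoint union of $W$ and $\As$ as follows.
For $w\in W$ of length $k$ and $c\in A$, add a transition
$w\xrightarrow{\alpha}c$ if some run from $a$ with trace $w$ can be continued by
an $\alpha$-step to $c$.
The root of $W$ has the same traces in $\As^*$ as $a$ has in $\As$.
Indeed, in both models the traces of length at most $k$ are the words of $W$,
and a given trace of length $k$ can be continued by an $\alpha$-step to the same
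states of $\As$.

Define $\Bs^*$ in the same way, and let $\Ds$ be the disjoint union of $\As^*$
and $\Bs^*$, with roots $a^*$ and $b^*$.
Then
\begin{equation}\label{eq:comp}
(\As,a)\sim^{\ltr}(\Ds,a^*)\qquad\text{and}\qquad
(\Bs,b)\sim^{\ltr}(\Ds,b^*),
\end{equation}
and $\Ds$ is finite if $\As$ and $\Bs$ are.

The \emph{level} of a word in either copy of $W$ is its length, and the states
of $\As$ and $\Bs$ have level $k+1$.
A transition changes the level by at most one.
For $0\le t\le k$, let $\pi_t$ be the involution of the states of $\Ds$ which
exchanges the two copies of each word of length at most $t$ and fixes everything
else.
It preserves levels.

\begin{lemma}[exchange lemma]\label{lem:swap}
Let $\theta(\bar x)$ have quantifier rank at most $q$, and let $t\geq0$ satisfy
$t+2^q\le k$.
If no entry of $\bar d$ has its level in the interval $(t,t+2^q]$, then
$\Ds\models\theta(\bar d)$ iff $\Ds\models\theta(\pi_t\bar d)$.
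\end{lemma}

\begin{proof}
We use induction on $\theta$.
The map $\pi_t$ restricts to an automorphism of the submodel on the levels
$\le t$, and to the identity on the levels $\ge t+2$.
No transition joins these two parts, and every entry of $\bar d$ lies in one of
them.
This settles atomic formulas, and the Boolean steps are immediate.

Let $\theta=\exists y\,\theta'$, and suppose that $\Ds\models\theta'(\bar d,c)$.
One of the two halves of $(t,t+2^q]$ misses the level of $c$; call it
$(s,s+2^{q-1}]$.
By induction, $\Ds\models\theta'(\pi_s\bar d,\pi_sc)$.
No entry of $\bar d$ has its level in $(t,s]$, so $\pi_s\bar d=\pi_t\bar d$.
Hence $\Ds\models\theta(\pi_t\bar d)$.
The converse is the same argument applied to $\pi_t\bar d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
For $(1)\Rightarrow(2)$, let $(\As,a)\sim^{\ltr}_k(\Bs,b)$ and construct $\Ds$
as above.
The root $a^*$ has level $0$, and $\pi_0a^*=b^*$.
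By~\eqref{eq:comp} and Lemma~\ref{lem:swap} with $t=0$ and $q=r$,
\[
\As\models\varphi(a)\iff\Ds\models\varphi(a^*)\iff
\Ds\models\varphi(b^*)\iff\Bs\models\varphi(b).
\]

For the remaining implications, let $\tau_U$ be the conjunction of literals
saying that the current label is $U$, and put
$\tau_{U\alpha w}=\tau_U\wedge\lozenge_\alpha\tau_w$.
Thus $\tau_w$ holds at a state iff $w$ is one of its labelled traces.
Under~(2), the truth value of $\varphi$ is a function of the truth values of the
finitely many $\tau_w$ with $w$ of length at most $k$.
Each of these is a conjunction of literals and at most one formula of $\Lin$,
so~(3) follows.
For $(3)\Rightarrow(1)$, note that $\lozenge_\alpha\tau_w$ is equivalent to
$\bigvee_U\tau_{U\alpha w}$, and that the conjunction of $\tau_w$ with a literal
is equivalent to $\tau_w$ or to $\bot$.
By induction, every $\psi$ in the grammar is equivalent to a finite disjunction
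of formulas $\tau_w$, and is therefore invariant under $\sim^{\ltr}$.
Propositional variables are invariant too, and Boolean combinations preserve
invariance.
\end{proof}

\section{Future work}\label{sec:future}

We close with two questions.
First, Jakl and Reggio~\cite{JR} have shown that~\ref{A3} fails for the
coalgebras of the modal comonads, and have proposed tree-connectedness in its
place.
Linearisability implies~\ref{A3}, so these categories in general fall outside
the hypothesis of Theorem~\ref{thm:main}, here as in~\cite{AMS}.
This does not affect Section~\ref{sec:char}, which uses no arboreal axioms.
It would be useful to find the counterpart of~\eqref{eq:fam} for families of
paths glued at a common root.

Second, the proof of Theorem~\ref{thm:char} depends on two equivalent models
admitting a common initial tree.
One may ask which other equivalences in the linear-time branching-time
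spectrum~\cite{vG} have equally simple common trees.

\end{document}
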